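\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{defrmk}[theorem]{Definition-Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\SO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Blowups with divisible canonical class]
{Blowups with divisible canonical class \\ over a regular local ring}
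\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an ideal of height at least two in a regular local ring $R$ of dimension $d$, and let $Y=\Proj\overline{R[It]}$. Heinzer, Kim and Toeniskoetter proved that if $I$ is finitely supported and $Y$ is locally factorial, then $Y$ is the blowup of the base points of $I$. We remove the assumption of finite support: $Y$ is obtained by blowing up finitely many closed points if and only if it is locally factorial and its canonical class is divisible by $d-1$. For finitely supported ideals we replace unique factorization by the vanishing of the single class $K_Y/(d-1)$, and we show that the only singularities this allows have the form $uy=x^e$. For $\m$-primary ideals on a smooth threefold in characteristic zero, we remove both hypotheses at once.
\end{abstract}

\section{Introduction}\label{s1}

Throughout, $(R,\m)$ denotes a regular local ring of dimension $d\ge2$. All rings lie in its field of fractions, and we write $\m_T$ and $k(T)$ for the maximal ideal and residue field of a local ring $T$. The points \emph{infinitely near} to a regular local ring are the rings of dimension at least $2$ reached from it by finitely many local quadratic transforms. The only quadratic transform of $T$ of dimension one is the order valuation ring $\ord_T$.

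Let $\Gamma$ be a finite set of $d$-dimensional points infinitely near to $R$ that contains the predecessors of each of its members. Blowing up these points in succession produces a regular projective model $X_\Gamma$. We allow $X_\emptyset=\Spec R$.

\begin{definition}\label{base}
Let $Y$ be a normal complete model over $R$, that is, a normal integral scheme that is proper and birational over $\Spec R$. A \emph{base point} of $Y$ is a point $T$, infinitely near to $R$ or to a localization of $R$, that dominates no local ring of $Y$. It is \emph{isolated} if no proper localization of $T$ is a base point. We call $Y$ \emph{locally factorial} if each of its local rings is a UFD.
\end{definition}

The main example is $Y=\Proj\overline{R[It]}$, where $\hgt I\ge2$. Here $T$ is a base point when $IT$ is not principal, and it is isolated when the transform $I^T$ is $\m_T$-primary. The ideal $I$ is \emph{finitely supported} if only finitely many base points are infinitely near to $R$. In that case $I$ is $\m$-primary, and every base point is isolated and has dimension $d$ \cite[Prop.~1.21, Cor.~1.22]{L}.

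\begin{defrmk}\label{can}
A DVR $V\in Y$ is \emph{exceptional} if its center on $R$ has height at least two. There are finitely many of these. For $Y=\Proj\overline{R[It]}$ they are the Rees valuation rings of $I$. Let $R_0$ be the localization of $R$ at the center of $V$. By \cite[Prop.~3]{A}, the sequence of quadratic transforms of $R_0$ along $V$ is finite, say $R_0\subset\dots\subset R_n\subset\ord_{R_n}=V$. With $v$ the valuation of $V$ and $E_V$ its prime divisor on $Y$, put
\[
\kappa(V)=\sum_{i=0}^n(\dim R_i-1)\,v(\m_{R_i}),\qquad K_Y=\sum_{V}\kappa(V)E_V .
\]
The number $\kappa(V)$ is the value of the Jacobian ideal of $V$ over $R$, so $K_Y$ is the relative canonical divisor. Since $\Cl(Y)$ is free on the $E_V$, the canonical class is divisible by $d-1$ exactly when each $\kappa(V)$ is.
\end{defrmk}

Heinzer, Kim and Toeniskoetter consider a finitely supported ideal $I$ with set of base points $\Gamma$. They prove that every UFD on $Y=\Proj\overline{R[It]}$ lies on $X_\Gamma$, and hence that $Y=X_\Gamma$ if $Y$ is locally factorial \cite[Theorems~1.4 and~2.5]{HKT}. In Section~\ref{s2} we show that finite support need not be assumed.

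\begin{theorem}\label{A}
For a normal complete model $Y$ over $R$, the following are equivalent.
\begin{enumerate}
\item $Y=X_\Gamma$ for some $\Gamma$.
\item $Y$ is locally factorial, and each exceptional DVR of $Y$ is the order valuation ring of a $d$-dimensional point infinitely near to $R$.
\item $Y$ is locally factorial, and its canonical class is divisible by $d-1$.
\end{enumerate}
When these hold, $\Gamma$ is the set of base points of $Y$. In particular, if $Y=\Proj\overline{R[It]}$ satisfies (3), then $I$ is finitely supported.
\end{theorem}

\begin{remark}
For $d=2$ the divisibility condition is empty, and Theorem~\ref{A} recovers the factorization theorem of Zariski and Abhyankar, with the extension to UFDs of Lipman \cite[Prop.~3.1]{L69} and Huneke--Sally \cite[Cor.~1.2]{HS}. Factorization of birational morphisms between regular schemes of higher dimension is studied by Danilov \cite{D}, Luo \cite{Luo} and Sun \cite{Sun}. If $Y$ is smooth and projective over a smooth complex variety, then (3)$\Rightarrow$(1) can be deduced from the classification of extremal rays of large length \cite{Mo,F,Io,AW}. Theorem~\ref{A} needs no base field, no projectivity, and no condition on the singularities beyond unique factorization.
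\end{remark}

We next weaken the hypothesis of unique factorization. A \emph{curvilinear singularity} is a nonregular local ring on $\Proj T[\q t]$, where $T$ is a $d$-dimensional point infinitely near to $R$, and
\[
\q=(x^e,y_2,\dots,y_d)T
\]
for a regular system of parameters $x,y_2,\dots,y_d$ of $T$. Such a ring is a hypersurface $uy=x^e$; see Discussion~\ref{charts}. In Section~\ref{s3} we prove:

\begin{theorem}\label{B}
Let $I$ be a finitely supported $\m$-primary ideal with set of base points $\Gamma$, and let $S$ be a local ring on $Y=\Proj\overline{R[It]}$. The divisor $\Lambda=K_Y/(d-1)$ is integral, and:
\begin{enumerate}
\item The class of $\Lambda$ in $\Cl(S)$ is zero if and only if $S\in X_\Gamma$ or $S$ is a curvilinear singularity.
\item We have $S\in X_\Gamma$ if and only if the class of $K_Y$ in $\Cl(S)$ is torsion and $S_P$ is a UFD for each prime $P$ of height two.
\end{enumerate}
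\end{theorem}

Item 1 is an analogue in all dimensions of the description of Gorenstein points in \cite[Cor.~1.6]{HS}. Item 2 involves only one divisor class, whereas the criterion of \cite[Theorem~3.2]{HKT} asks that all of $\Cl(S)$ be torsion. In Section~\ref{s4} we drop both finite support and unique factorization.

\begin{theorem}\label{C}
Let $R$ be the local ring of a closed point on a smooth threefold over an algebraically closed field of characteristic zero. Let $I$ be any $\m$-primary ideal, and let $Y=\Proj\overline{R[It]}$. Then $K_Y$ is twice a Cartier divisor if and only if $I$ is finitely supported and every singular point of $Y$ is a curvilinear singularity.
\end{theorem}

No restriction is placed in advance on the singularities of $Y$; they are not assumed to be rational or Cohen--Macaulay. Section~\ref{s5} contains examples showing that the hypotheses of these theorems are needed. We have not proved the analogue of Theorem~\ref{C} for arbitrary regular local rings, and we state it as Question~\ref{Q}.

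We use the language of models from \cite[Ch.~VI, \S17]{ZS}. \emph{Irredundance} refers to the fact that a valuation ring, and hence any local domain, dominates at most one local ring of a model. The \emph{dimension formula} is \cite[Theorem~15.6]{M}.

\section{Factorial blowup with divisible canonical class implies finite support}\label{s2}

In this section $Y$ is a normal complete model over $R$. We show that a UFD on $Y$ dominates the quadratic transforms along a valuation for as long as they are isolated base points of dimension $d$. The first base point of smaller dimension then yields an exceptional DVR $V$ with $\kappa(V)$ not divisible by $d-1$.

Item 1 of Lemma~\ref{order} is the usual purity argument. For blowups, Item 2 is \cite[Lemma~2.1]{HKT}.

\begin{lemma}\label{order}
Let $T$ be an isolated base point of $Y$, and let $S\in Y$ dominate $T$.
\begin{enumerate}
\item Some height one prime of $S$ contains $\m_T$.
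\item If $S$ is a UFD and is dominated by a DVR $V$ with $\m_TV=\m_V$, then $\m_TS$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S\ne T$, there is an element $a/b\in S\setminus T$ with $a$ and $b$ coprime in $T$. Then $b\in\m_S$. A minimal prime $P$ of $bS$ contains $a$, so $T'=T_{P\cap T}$ has dimension at least two. If $T'\neq T$, then $T'$ dominates a local ring of $Y$, and this ring is $S_P$ by irredundance. This gives $T'=S_P$, which has dimension one. Hence $T'=T$, proving Item 1.

For Item 2, write $\m_TS=\rho J$, where $\rho$ is a greatest common divisor of $\m_TS$. By Item 1, $\rho$ is a nonunit. The equality $\m_V=\rho JV$ then forces $JV=V$, so $J=S$.
\end{proof}

Case (c) of the next lemma is a version of \cite[Lemma~2.4]{HKT} that assumes nothing about the other base points in the first neighborhood. For a DVR $T_1$ we put $\ord_{T_1}=T_1$.

\begin{lemma}\label{step}
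Let $T$ be an isolated base point of $Y$, and let $S\in Y$ be a UFD that dominates $T$. Let $V$ be a valuation ring dominating $S$, and let $T_1$ be the quadratic transform of $T$ along $V$. Then $S$ dominates $T_1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ord_{T_1}$ dominates $S$;
\item[(b)] $T_1$ is not a base point, in which case $S=T_1$;
\item[(c)] $T_1$ is an isolated base point and $\dim T_1=\dim T$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $\m_TS$ is principal. Choose $x\in\m_T$ with $xV=\m_TV$. Then $\m_TT_1=xT_1$, and $x$ is a regular parameter of $T_1$. Thus $\m_T$ generates the maximal ideal of $\ord_{T_1}$, and Lemma~\ref{order} settles case (a). In case (b), $T_1$ dominates $S$ by irredundance, so (a) applies and $S=T_1$.

In case (c), the dimension formula shows that $k(T_1)$ is algebraic over $k(T)$. Suppose that $\m_TS=\rho J$, where $J$ is a proper ideal of height at least two. Let $B$ be the localization of $S[\m_T/x]$ at the center of $V$. It dominates $S$ and $T_1$, and $JB=(x/\rho)B$ is a proper principal ideal. Let $Q$ be a minimal prime of $JB$, and set
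\[
P=Q\cap S,\qquad T'=(T_1)_{Q\cap T_1}.
\]
Since $P\supseteq J\supseteq\m_T$, both $S_P$ and $T'$ dominate $T$, and $\hgt P\ge2$.

Because $\hgt Q=1$, the dimension formula shows that $k(B_Q)$ is transcendental over $k(S_P)$. This extension is generated by the residues of the elements of $\m_T/x$, and these residues lie in $k(T')$. Therefore $T'\ne T_1$.

As $T_1$ is isolated, $T'$ dominates a local ring of $Y$, which is $S_P$ by irredundance. Thus $T'$ contains $S[\m_T/x]$ and is dominated by $B_Q$, so $T'=B_Q$. Hence $T'$ is a one-dimensional quadratic transform of $T$, that is, $T'=\ord_T$. Lemma~\ref{order}, applied to $S_P$, now shows that $\rho JS_P$ is principal. This is impossible, since $JS_P$ is a proper ideal of height at least two.
\end{proof}

We obtain a form of \cite[Theorem~2.5]{HKT} whose hypothesis concerns only one valuation.

\begin{theorem}\label{local}
Let $S\in Y$ be a UFD that dominates $R$, and let $R=R_0\subset R_1\subset\cdots$ be the sequence of quadratic transforms along a valuation ring dominating $S$. Assume that each $R_i$ that is a base point is isolated and has dimension $d$. Then some $R_n$ is not a base point, and $S=R_n$ for the least such $n$.
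\end{theorem}

\begin{proof}
If $R$ is not a base point, then $R\in Y$ and $S=R$. Otherwise $S$ dominates each base point $R_i$, by Lemma~\ref{step}(c) and induction. By Lemma~\ref{order}(1), each such $R_i$ is dominated by an exceptional DVR of $Y$. There are finitely many exceptional DVRs, and the quadratic sequence along each is finite. Hence some $R_n$ is not a base point, and Lemma~\ref{step}(b) completes the proof.
\end{proof}

In the next statement, the last point may have any dimension.

\begin{proposition}\label{rees}
Let $R_0\subset\dots\subset R_n$ be a quadratic sequence of isolated base points of $Y$, where $R_0$ is a localization of $R$ and $\dim R_i=d$ for $i<n$. If the local ring $S\in Y$ dominated by $V=\ord_{R_n}$ is a UFD, then $S=V$.
\end{proposition}

\begin{proof}
The ring $S$ dominates $R_0$, and by Lemma~\ref{step}(c) it dominates each $R_i$ with $i<n$. By Lemma~\ref{step}(a) it dominates $R_n$. Another application of Lemma~\ref{step}(a) shows that it dominates $V$.
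\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (1)$\Rightarrow$(2) is clear. Dimension does not increase along a quadratic sequence, so (2)$\Rightarrow$(3) follows from the definition of $\kappa$.

Assume (3), and suppose that some base point has dimension less than $d$. Choose one, $T=R_n$, whose quadratic sequence $R_0\subset\dots\subset R_n$ from a localization of $R$ has the least length $n$. Subject to this, take $\dim T$ least.

A localization of $R_i$, for $i\ge1$, is either a quadratic transform or a localization of $R_{i-1}$. So its own quadratic sequence has length at most $i$. The choice of $T$ therefore implies that all the $R_i$ are isolated base points and that $\dim R_i=d$ for $i<n$. By Proposition~\ref{rees}, $V=\ord_T$ is an exceptional DVR of $Y$. But
\[
\kappa(V)\equiv\dim T-1\pmod{d-1}\qquad\text{and}\qquad 1\le\dim T-1\le d-2,
\]
contrary to (3).

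Thus every base point has dimension $d$, and so is isolated and infinitely near to $R$. By Proposition~\ref{rees}, the injective map $T\mapsto\ord_T$ sends base points to exceptional DVRs of $Y$. Hence the set $\Gamma$ of base points is finite.

By Theorem~\ref{local}, every $S\in Y$ that dominates $R$ lies on $X_\Gamma$. Every local ring of $Y$ is a localization of such a ring, so $Y\subseteq X_\Gamma$. Since $Y$ is complete, irredundance gives $Y=X_\Gamma$.
\end{proof}

\section{One divisor class on the blowup of a finitely supported ideal}\label{s3}

We prove Theorem~\ref{B} by computing intersection numbers on $X_\Gamma$. We first describe the singularities that occur.

\begin{discussion}\label{charts}
Let $T$ and $\q=(x^e,y_2,\dots,y_d)T$ be as in Section~\ref{s1}, and let $Z=\Proj T[\q t]$.
\begin{enumerate}
\item The chart $T[\q/x^e]$ is regular. The chart $T[\q/y_2]$ is $T'[u]/(uy_2-x^e)$, where $T'=T[y_3/y_2,\dots,y_d/y_2]$ is regular and $T'/(x,y_2)$ is a polynomial ring over $k(T)$. For $e\ge2$ its singular locus is defined by $(x,y_2,u)$. The other charts are similar. In particular, $Z$ is normal.
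\item The base points of $\q$ form a chain $T=T_0\subset\dots\subset T_{e-1}$, with
\[
\m_{T_s}=(x,\ y_2/x^s,\dots,y_d/x^s)T_s .
\]
The transform of $\q$ in $T_s$ is $(x^{e-s},y_2/x^s,\dots,y_d/x^s)T_s$, and it has order one.
\end{enumerate}
\end{discussion}

\begin{setting}\label{set}
Let $I$ be a finitely supported $\m$-primary ideal with base points $\Gamma=\{R_0,\dots,R_r\}$. Put $X=X_\Gamma$ and $Y=\Proj\overline{R[It]}$, and let $f:X\to Y$ be the natural morphism.

We use the notation of \cite{CGL,CGM}. Let $E_i$ and $E_i^*$ be the strict and total transforms on $X$ of the exceptional divisor of $R_i$. Write $j\to i$ if $R_j$ is \emph{proximate} to $R_i$, that is, if it lies on the strict transform of that divisor. Then $E_i=E_i^*-\sum_{j\to i}E_j^*$. Put
\[
a_i=\ord_{R_i}(I^{R_i})\geq1,\qquad \delta_i=[k(R_i):k(R)],
\]
\[
A=-\sum_i a_iE_i^*,\qquad L=\sum_i E_i^* .
\]
Then $\SO_X(A)=I\SO_X$ is the pullback of an ample sheaf on $Y$. Also $K_X=(d-1)L$, so $\Lambda=f_*L$ is integral.

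Intersection numbers are taken over $k(R)$. By the projection formula, $E_{i_1}^*\cdots E_{i_d}^*=0$ unless all the indices agree, and $(-E_i^*)^{d-1}\cdot E_i^*=\delta_i$. We call $R_i$ \emph{stationary} if $a_j=a_i$ for some base point $R_j$ in its first neighborhood.
\end{setting}

\begin{lemma}\label{num}
In Setting~\ref{set}, the following hold.
\begin{enumerate}
\item If $f$ contracts $E_i$, then $f(E_i)$ has codimension exactly two in $Y$.
\item If $j\to i$, then $a_j\le a_i$. If equality holds, then $R_j$ is the only base point proximate to $R_i$, we have $k(R_j)=k(R_i)$, and $f$ contracts $E_i$.
\item If $f$ contracts a curve $C$ and $L\cdot C=0$, then $C\subseteq E_i$ for some stationary $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A^{d-2}\cdot(-E_i^*)\cdot E_i=a_i^{d-2}\delta_i>0$. Hence $\dim f(E_i)\ge d-2$, which gives Item 1. Item 2 follows from the proximity inequality
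\[
0\le A^{d-1}\cdot E_i=a_i^{d-1}\delta_i-\sum_{j\to i}a_j^{d-1}\delta_j ,
\]
since $\delta_j\ge\delta_i$ for $j\to i$, and since $A^{d-1}\cdot E_i=0$ exactly when $E_i$ is contracted.

For Item 3, let $R_i$ be the largest base point such that $C$ lies in the support of $E_i^*$. Then $C$ is the strict transform of a curve in the exceptional divisor of $R_i$, so $C\subseteq E_i$ and $c=-E_i^*\cdot C>0$. For $j\neq i$, the number $m_j=E_j^*\cdot C$ is nonnegative. It vanishes unless $R_j$ is infinitely near to $R_i$, and in that case $a_j\le a_i$ by Item 2. The conditions $A\cdot C=L\cdot C=0$ read
\[
a_ic=\sum_{j\ne i} a_jm_j,\qquad c=\sum_{j\ne i} m_j .
\]
So some $m_j$ is positive, and for this index $a_j=a_i$. The orders do not increase along the chain from $R_i$ to $R_j$, so they are all equal. Thus $R_i$ is stationary.
\end{proof}

\begin{lemma}\label{fiber}
In Setting~\ref{set}, let $S$ be a closed point of $Y$ that is not on $X$. Assume that $L\cdot C=0$ for every curve $C$ in $F=f^{-1}(S)$. Then $S\in\Proj T[\q t]$ for a base point $T$ and an ideal $\q$ as in Discussion~\ref{charts}.
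\end{lemma}

\begin{proof}
By Zariski's Main Theorem, $F$ is connected and has positive dimension. By Lemma~\ref{num}(3), it lies in the union of the divisors $E_i$ with $R_i$ stationary. If two of the $E_i$ meet, then one of the two points is proximate to the other. By Lemma~\ref{num}(2), there is therefore a chain of base points $T=T_0\subset\dots\subset T_{e-1}$, with $e\geq 2$, having these properties:
\begin{itemize}
\item the transforms of $I$ in the $T_s$ all have the same order $a$, and $k(T_s)=k(T)$;
\item for $s\le e-2$, the only base point proximate to $T_s$ is $T_{s+1}$;
\item $F$ lies in the union $G$ of the prime divisors belonging to $T_0,\dots,T_{e-2}$.
\end{itemize}

We claim that $T$ has parameters for which each $\m_{T_s}$ is as in Discussion~\ref{charts}(2). Start with parameters such that $\m_TT_1=xT_1$. Suppose the formula holds up to the index $s\le e-2$. If $s\ge1$, then $T_{s+1}$ is not proximate to $T_{s-1}$, whose exceptional divisor is defined in $T_s$ by $x$. So in all cases $\m_{T_s}T_{s+1}=xT_{s+1}$. Choose $c_j\in T$ with the same residue as $y_j/x^{s+1}$, and replace $y_j$ by $y_j-c_jx^{s+1}$. This proves the claim by induction.

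Let $X'$ be the blowup of $T_0,\dots,T_{e-1}$ over $\Spec T$, and let $g:X'\to Z=\Proj T[\q t]$ be the natural morphism. No base point outside the chain is proximate to any of $T_0,\dots,T_{e-2}$. Hence $G$ is a common subset of the models $X$ and $X'$, and $\SO_X(A)$ and $\q^a\SO_{X'}$ have isomorphic restrictions to $G$. Consequently a curve in $G$ is contracted by $f$ if and only if it is contracted by $g$.

Every curve contracted by $g$ lies in $G$. Indeed, the remaining component of the closed fiber of $X'$ is a projective space on which $\q\SO_{X'}$ is ample.

It follows that $g(F)$ is a single point $S'$. The fiber $g^{-1}(S')$ is connected, and its curves are contracted by $f$, so it equals $F$. A normal local domain is the intersection of the valuation rings that dominate it. Thus $S$ and $S'$ are both equal to the intersection of the local rings in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
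By Theorem~\ref{local}, a local ring of $Y$ lies on $X$ if and only if it is a UFD, and so if and only if it is regular.

For Item 1, assume that $S\notin X$ and that $\Lambda$ is Cartier on an open neighborhood $U$ of $S$. Over $U$, the divisor $\Delta=f^*\Lambda-L$ is an integral combination of contracted divisors $E_i$. We show that $\Delta=0$.

Let $P\in U$ be a point of codimension two. Let $\Delta_P$ be the part of $\Delta$ whose components have center $P$, regarded as a divisor on $X$. By Lemma~\ref{num}(1), $\Delta$ is the sum of the $\Delta_P$, and $L+\Delta_P$ is principal over $\Spec\SO_{Y,P}$. If $E_i$ has center $P$, then $\dim f(E_i)=d-2$, and $L+\Delta_P$ is trivial on the generic fiber of $E_i\to f(E_i)$. Hence
\[
(L+\Delta_P)\cdot A^{d-2}\cdot E_i=0\qquad\text{and}\qquad A^{d-1}\cdot E_i=0 .
\]
Write $\Delta_P=\sum c_iE_i^*$ with $c_i\in\mathbb Z$. Summing the last two equations over the components of $\Delta_P$, with their multiplicities, gives
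\[
\sum_i c_i(c_i+1)a_i^{d-2}\delta_i=0\qquad\text{and}\qquad\sum_i c_ia_i^{d-1}\delta_i=0 .
\]
The first equation forces $c_i\in\{0,-1\}$, and the second then forces $c_i=0$. Thus $L=f^*\Lambda$ over $U$.

The closure of $S$ is a projective variety over $k(R)$, so $S$ is a localization of a closed point $\widetilde S\in U$. Lemma~\ref{fiber} applies to $\widetilde S$. Hence $S$ is a nonregular local ring on some $\Proj T[\q t]$, as required.

Conversely, let $S$ be a curvilinear singularity on $\Proj T[\q t]$. Blow up the points $T'$ that precede $T$, and then the base points of $\q$. The resulting model contains every DVR $S_P$ with $\hgt P=1$. Computing $\kappa$ on this model, and using Discussion~\ref{charts}(2), we find that $\Lambda$ is the divisor on $\Spec S$ of the ideal $\q\prod_{T'}\m_{T'}S$. This ideal is principal, which proves Item 1.

In Item 2 the conditions are clearly necessary. Assume that they hold. Each $S_P$ with $\hgt P=2$ then lies on $X$. By Lemma~\ref{num}(1), $S$ has an open neighborhood $U$ over which $f$ contracts no divisor. After shrinking $U$, some positive multiple $m\Lambda$ is Cartier on $U$, and so $mL=f^*(m\Lambda)$ over $U$.

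If $S\notin X$, then the fiber over a closed specialization of $S$ in $U$ contains a curve $C$, and $L\cdot C=0$. By Lemma~\ref{num}(3) and (2), this curve lies in a contracted divisor. This contradicts the choice of $U$.
\end{proof}

\section{Arbitrary $\m$-primary ideals in dimension three}\label{s4}

Let $R=\SO_{Z,p}$, where $Z$ is a smooth affine threefold over an algebraically closed field of characteristic zero. We regard our models as projective varieties over $Z$, and $K_W$ continues to denote the relative canonical divisor.

The difficulty in Theorem~\ref{C} is that the singularities of $Y$ are not known to be log canonical, so the cone theorem does not directly supply a divisor to contract. We find one by maximizing a ratio of coefficients.

\begin{discussion}\label{mmp}
We use the following facts about threefolds in characteristic zero.
\begin{enumerate}
\item Running the minimal model program over $Y$ on a projective resolution of $Y$ gives a projective birational morphism $\mu:W\to Y$, where $W$ is $\mathbb Q$-factorial and terminal and $K_W$ is $\mu$-nef \cite[\S3.7 and Ch.~6]{KM}.
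\item Let $\mu$ be a proper birational morphism of normal varieties, and let $D$ be a $\mu$-exceptional $\mathbb Q$-Cartier divisor with $-D$ $\mu$-nef. Then $D\ge0$, and each fiber is contained in or disjoint from the support of $D$ \cite[Lemma~3.39]{KM}.
\item Terminal threefold singularities are isolated and Cohen--Macaulay \cite[Ch.~5]{KM}. At a terminal point where the canonical divisor is Cartier, every $\mathbb Q$-Cartier Weil divisor is Cartier \cite[Lemma~5.1]{Ka}.
\item A $K$-negative extremal ray on a terminal threefold can be contracted, and a divisorial contraction preserves $\mathbb Q$-factorial terminal singularities \cite[\S3.7]{KM}. If the exceptional locus is a plane $\PP^2$ in the smooth locus with normal bundle $\SO(-1)$, then the contraction is the blowup of a smooth point \cite[Theorem~3.3]{Mo}.
\end{enumerate}
\end{discussion}

\begin{lemma}\label{plane}
Let $V$ be a normal projective surface. Suppose that $-K_V\equiv2M+N+G$, where $M$ is a big Cartier divisor, $N$ is a big $\mathbb Q$-Cartier divisor, and $G$ is an effective Weil divisor. Then $V\cong\PP^2$.
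\end{lemma}

\begin{proof}
Let $\sigma:\widetilde V\to V$ be the minimal resolution. With Mumford's numerical pullback, $\sigma^*K_V-K_{\widetilde V}$ and $\sigma^*G$ are effective. Hence $-K_{\widetilde V}-2\sigma^*M$ is big. In particular $\widetilde V$ has Kodaira dimension $-\infty$. If $\widetilde V\not\cong\PP^2$, then it maps onto a curve with general fiber $\ell\cong\PP^1$. Big divisors have positive degree on $\ell$, so
\[
2=-K_{\widetilde V}\cdot\ell>2\,\sigma^*M\cdot\ell\ge2,
\]
a contradiction. Thus $\widetilde V\cong\PP^2$, and $\sigma$ is an isomorphism.
\end{proof}

\begin{proposition}\label{down}
Let $W\to Z$ be projective, birational, and an isomorphism off $p$, with $W$ $\mathbb Q$-factorial and terminal. Let $L$ be an exceptional Cartier divisor on $W$. Assume that $\Delta=2L-K_W$ is effective and that $-L$ is not big on any component of $\Delta$. Then $W$ is obtained from $Z$ by a sequence of blowups of closed points.
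\end{proposition}

\begin{proof}
We use induction on the number of exceptional prime divisors $E_1,\dots,E_r$. Since $Z$ is smooth, there is an exceptional Cartier divisor $D=\sum d_iE_i$ with $-D$ ample over $Z$. If $r=0$, it follows that $W=Z$. Otherwise every $d_i$ is positive, by Discussion~\ref{mmp}(2).

Write $L=\sum l_iE_i$. The $l_i$ are positive because $2L\ge K_W$. Let $\theta=\max l_i/d_i$, and assume that the maximum is attained at $E=E_1$. Then
\[
-L=\theta(-D)+(\theta D-L),\qquad -d_1E=-D+\sum_{i\ne1}d_iE_i .
\]
Each right side is an ample divisor plus an effective divisor that does not contain $E$. So on the normalization $V$ of $E$, both $M=-L|_V$ and $N=-E|_V$ are big. In particular, $E$ is not a component of $\Delta$.

Since $W$ has isolated singularities, adjunction gives $(K_W+E)|_V=K_V+C$, where $C\ge0$ is the conductor. Hence
\begin{equation}\label{adj}
-K_V\equiv2M+N+C+\Delta|_V ,
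\end{equation}
and $V\cong\PP^2$ by Lemma~\ref{plane}. The image of a general line of $V$ avoids the singular points of $W$, so $\deg N$ is a positive integer. Taking degrees in \eqref{adj} gives
\[
\deg M=\deg N=1,\qquad C=0,\qquad\Delta|_V=0 .
\]

As $\Delta$ is effective and $\mathbb Q$-Cartier, it is disjoint from $E$. Thus $K_W=2L$ near $E$, and $E$ is Cartier and Cohen--Macaulay by Discussion~\ref{mmp}(3). It is regular in codimension one because $C=0$. Therefore $E=V\cong\PP^2$, the threefold $W$ is smooth along $E$, and the normal bundle of $E$ is $\SO(-1)$.

Let $h=\deg(-D|_E)$. The divisor $-D+hE$ has degree zero on the curves in $E$. On every other curve over $p$, its degree is at least that of the ample divisor $-D$. So the lines in $E$ span a $K_W$-negative extremal ray over $Z$ whose locus is $E$. By Discussion~\ref{mmp}(4), its contraction $W\to W_1$ is the blowup of a smooth point, and $W_1$ is $\mathbb Q$-factorial and terminal.

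The image $L_1$ of $L$ is Cartier, and $2L_1-K_{W_1}$ is the image of $\Delta$. Since $W\to W_1$ is an isomorphism near $\Delta$, the pair $(W_1,L_1)$ satisfies the hypotheses. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Assume that $K_Y=2\Lambda$ with $\Lambda$ Cartier. Choose $\mu:W\to Y$ as in Discussion~\ref{mmp}(1), starting from a resolution that is an isomorphism off $p$. Put $L=\mu^*\Lambda$.

The divisor $\Delta=2L-K_W$ is $\mu$-exceptional and $-\Delta$ is $\mu$-nef, so $\Delta\ge0$. Each component of $\Delta$ maps to a curve or a point of $Y$, so $-L$ is not big on it. By Proposition~\ref{down}, $W$ is obtained by blowing up finitely many closed points. Since $I\SO_W$ is invertible, $I$ is finitely supported.

The assertion about singular points, and the converse, now follow from Theorem~\ref{B}(1).
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{C}, $Y$ is obtained by blowing up finitely many closed points if and only if it is regular in codimension two and $K_Y$ is twice a Cartier divisor.
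\end{corollary}

\begin{proof}
By Discussion~\ref{charts}, a curvilinear singularity is not regular in codimension two. Apply Theorems~\ref{C} and~\ref{B}.
\end{proof}

\section{Examples and a question}\label{s5}

Example~\ref{residue} shows that in Theorem~\ref{A} every nonzero residue class modulo $d-1$ has to be excluded.

\begin{example}\label{residue}
Let $\m=(x_1,\dots,x_d)R$ and $2\le c\le d-1$. Put
\[
I=\m\,\bigl((x_1,\dots,x_{c-1})R+\m^2\bigr).
\]
The blowup of $I$ is obtained by blowing up $\m$ and then a linear subspace of the exceptional divisor that has codimension $c$ in the model. It is regular, and $I$ is not finitely supported. Its two exceptional DVRs have $\kappa=d-1$ and $\kappa=(d-1)+(c-1)$.
\end{example}

Example~\ref{flip} shows that torsion class groups cannot replace unique factorization in Theorem~\ref{A}, and that ``Cartier'' cannot be weakened to ``$\mathbb Q$-Cartier'' in Theorem~\ref{C}.

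\begin{example}\label{flip}
Let $R=\mathbb C[x,y,z]_{(x,y,z)}$ and
\[
I=(x^5,\ x^4y,\ x^4z,\ x^3yz,\ y^3z^3,\ y^9,\ z^9)R .
\]
Consider the monomial valuations $v_0=(1,1,1)$, $v_1=(2,2,1)$ and $v_2=(2,1,2)$. They are the order valuations of $R$ and of two $3$-dimensional points in its first neighborhood, and their values of $\kappa$ are $2,4,4$.

The Newton polyhedron of $I$ is cut out in the positive orthant by $v_0\ge5$, $v_1\ge9$ and $v_2\ge9$. Its vertices are the seven listed monomials. Their normal cones, in the same order, are
\[
\langle v_0,e_2,e_3\rangle,\quad\langle v_0,v_2,e_3\rangle,\quad\langle v_0,v_1,e_2\rangle,\quad\langle v_0,v_1,v_2\rangle,
\]
\[
\langle e_1,v_1,v_2\rangle,\quad\langle e_1,e_3,v_2\rangle,\quad\langle e_1,e_2,v_1\rangle ,
\]
where $e_1,e_2,e_3$ is the standard basis. All are unimodular except $\langle e_1,v_1,v_2\rangle$, which has index $3$. So $Y=\Proj\overline{R[It]}$ has exactly one singular point, and the class group there is $\mathbb Z/3\mathbb Z$.

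The transform of $I$ in $R[x/z,y/z]$ is contained in the height two prime $(x/z,z)$. Hence $I$ is not finitely supported.

The cone $\langle v_0,v_1,v_2\rangle$ gives a regular local ring $S\in Y$ with parameters $s_0,s_1,s_2$ such that $\m S=s_0s_1s_2(s_1,s_2)S$. This ring is not infinitely near to $R$, so the hypothesis on base points in Theorem~\ref{local} is also needed.
\end{example}

Example~\ref{cubic} shows that $\Lambda$ cannot be replaced by $K_Y$ in Theorem~\ref{B}(1) when $d=3$.

\begin{example}\label{cubic}
With $R$ as in Example~\ref{flip}, let $F$ and $G$ be general cubic forms, and let $I=(F,G)R+\m^4$. The base points of $I$ are $R$, with $a_0=3$, and the nine points $F=G=0$ in the first neighborhood, with $a_j=1$. The morphism $f$ contracts $E_0$ along the pencil of cubics, and a general member $C$ of the pencil has $E_0\cdot C=-12$.

A general hyperplane section of $Y$ therefore has a simple elliptic singularity where it meets $f(E_0)$. Thus $Y$ is Gorenstein at the generic point of $f(E_0)$, but its singularity there is not rational, and so is not curvilinear.
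\end{example}

Neither condition in Theorem~\ref{B}(2) can be omitted. Curvilinear singularities are Gorenstein, and \cite[Example~6.6]{HKT} is an isolated singularity of dimension three.

The natural common extension of our results would be a positive answer to the following.

\begin{question}\label{Q}
Let $I$ be an $\m$-primary ideal of a regular local ring of dimension $d$, and let $Y=\Proj\overline{R[It]}$. If $K_Y$ is $d-1$ times a Cartier divisor, is $I$ finitely supported?
\end{question}

The answer is yes if $d=2$, if $Y$ is locally factorial, or if $R$ is as in Theorem~\ref{C}. We do not know it in the remaining cases. In characteristic zero, the choice of $E$ in Proposition~\ref{down} can be made in any dimension. It gives a normal projective variety $V$ of dimension $n=d-1$ with a big Cartier divisor $M$ such that $-K_V-nM$ is big. What we lack is the analogue of Lemma~\ref{plane} for $n\ge3$. The characterization of $\PP^n$ in \cite{FJLR} requires a degree bound for all rational curves in an extremal ray, whereas bigness controls only the curves through a general point.

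\end{document}
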